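\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Einstein's equations from conservation in harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all second-order gravitational field equations that conserve energy and momentum on metrics written in harmonic coordinates. We assume no general covariance, no Lorentz or translation invariance, no Lagrangian and no ansatz for the nonlinear terms. In four dimensions the answer is $aR_{\mu\nu}-\lambda g_{\mu\nu}+c_{\mu\nu}=T_{\mu\nu}-\frac12g_{\mu\nu}T$, where $a$, $\lambda$ and the symmetric matrix $c$ are constant. If the uniform field of Galilean free fall is a vacuum solution to first order, then $\lambda$ and $c$ vanish and only Einstein's equations remain.

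The classification is proved in every dimension $n\ge4$ and for every generalized harmonic gauge $\Box_gx^\mu=H^\mu(x,g)$. The conserved operators are the Lovelock tensors together with the stress tensor of the coordinates themselves, regarded as scalar fields.
\end{abstract}

\maketitle

\section{Introduction}

The usual road to Einstein's field equations passes through general covariance. One looks for a tensor built from the metric and its first two derivatives, and asks that its divergence vanish so that matter can be conserved. By Lovelock's theorem \cite{Lovelock}, only the Einstein tensor and the cosmological term survive in four dimensions. Another tradition, associated with Fock \cite{Fock}, gives a preferred role to harmonic coordinates and treats gravitation as a field that obeys a wave equation in them.

De Haro \cite{Haro1} has recently developed this second view starting from proper time. From Galilean free fall, Lorentz invariance and superposition he obtains linearized General Relativity in harmonic gauge. He then argues that conservation of energy and momentum selects Einstein's equations as its nonlinear completion. This last step assumes that the completed operator is a tensor, in order to apply Lovelock's theorem. A later paper \cite{Haro2} replaces that theorem by a direct calculation. It prescribes the second-derivative term and proves uniqueness within a finite ansatz, quadratic in the first derivatives of the metric.

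What does conservation imply when neither covariance nor an ansatz is available? The known uniqueness theorems do not answer this question. Lovelock's theorem and its recent extension to third order \cite{NN2} concern natural tensors that are conserved for all metrics. The spin-two derivations \cite{Gupta,Deser,Wald,BDGH} start from a Poincar\'e-invariant action. Moreover, Einstein's equations are not the only possibility, since the massive theory of Freund, Maheshwari and Schonberg \cite{FMS} and of Logunov \cite{Logunov} also conserves matter in harmonic coordinates.

In this work we give the complete answer for equations of second order. The field operator may be any smooth function of the coordinates, the metric and its first two derivatives. It need only be defined, and conserved, on an open set of values allowed by the gauge condition. In four dimensions the solutions form a twelve-parameter family, and the uniform gravitational field singles out Einstein's equations within it. Lorentz invariance and the linear wave equation, which are ingredients of the construction in \cite{Haro1}, thus become consequences.

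The argument has three stages. Conservation first forces the operator to be polynomial in the derivatives of the metric. It then forces the leading weak-field term to be Lorentz invariant and, if that term is nonlinear, gauge invariant. Finally, these leading terms determine the exact operator. The Appendix records which ideas come from earlier work.

\section{Conservation in Harmonic Coordinates}

Let $x^\mu$ be fixed coordinates in dimension $n\ge4$, and let $g$ be a Lorentzian metric. Our curvature convention is $R_{\mu\nu}=\partial_\alpha\Gamma^\alpha_{\mu\nu}-\partial_\nu\Gamma^\alpha_{\mu\alpha}+\cdots$. We write $G_{\mu\nu}$ for the Einstein tensor and $G_{\rm N}$ for Newton's constant. The variables
\begin{equation}
u^{\mu\nu}=\sqrt{|g|}\,g^{\mu\nu}
\end{equation}
determine $g$ smoothly, and we use $u$ and $g$ interchangeably. We impose the gauge condition
\begin{equation}\label{gauge}
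\Box_gx^\mu=\frac1{\sqrt{|g|}}\,\partial_\nu u^{\mu\nu}=H^\mu(x,g),
\end{equation}
where $H$ is a given smooth gauge source \cite{Friedrich}. Harmonic coordinates correspond to $H=0$.

An \emph{admissible $j$-jet} is a point $x$ together with values of $g$ and its derivatives up to order $j$ that satisfy \eqref{gauge} and its derivatives up to order $j-1$. For $H=0$, every such jet belongs to an actual harmonic metric, obtained by taking $u$ to be its Taylor polynomial. We consider field equations
\begin{equation}\label{law}
E^{\mu\nu}(x,g,\partial g,\partial^2g)=T^{\mu\nu},
\end{equation}
where $E$ is symmetric and smooth on an open set $\mathcal O$ of admissible $2$-jets. We call $E$ \emph{conserved} if
\begin{equation}\label{cons}
\nabla_\mu E^{\mu\nu}\equiv D_\mu E^{\mu\nu}+\Gamma^\mu_{\mu\rho}E^{\rho\nu}+\Gamma^\nu_{\mu\rho}E^{\mu\rho}=0
\end{equation}
on every admissible $3$-jet over $\mathcal O$. Here $D_\mu$ is the total derivative. Thus \eqref{law} and \eqref{gauge} are required to imply $\nabla_\mu T^{\mu\nu}=0$, which is the consistency condition of \cite{Haro1}. No transformation law is assigned to $E$.

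Two families of such operators are known. The first consists of the Lovelock tensors,
\begin{equation}
(L_m)^\mu{}_\nu=2^{-m}\delta^{\mu\,\alpha_1\beta_1\cdots\alpha_m\beta_m}_{\nu\,\gamma_1\delta_1\cdots\gamma_m\delta_m}
\prod_{i=1}^mR^{\gamma_i\delta_i}{}_{\alpha_i\beta_i},\qquad 1\le m<n/2,
\end{equation}
with $L_1=-2G$. They are symmetric and divergence-free for all metrics. Let $\mathcal L_m$ be the scalar defined by the same formula with the indices $\mu,\nu$ omitted. Then \cite{Lovelock}
\begin{equation}\label{variation}
\delta\big(\sqrt{|g|}\,\mathcal L_m\big)=\tfrac12\sqrt{|g|}\,L_m^{\mu\nu}\delta g_{\mu\nu}+\partial_\mu\vartheta^\mu,
\end{equation}
where $\vartheta$ is linear in $\nabla\delta g$.

The second family arises on regarding the coordinates as scalar fields, as in \cite{KT}. For a symmetric matrix $c(x)$, their stress tensor is
\begin{equation}
\Theta_c^{\mu\nu}=c_{\alpha\beta}\big(g^{\mu\alpha}g^{\nu\beta}-\tfrac12g^{\mu\nu}g^{\alpha\beta}\big).
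\end{equation}
Writing $g^{\mu\alpha}=\nabla^\mu x^\alpha$, we find for any function $\lambda(x)$
\begin{equation}\label{divTheta}
\nabla_\mu(\lambda g^{\mu\nu}+\Theta_c^{\mu\nu})
=g^{\nu\beta}\Big[\partial_\beta\lambda+c_{\alpha\beta}\Box_gx^\alpha+g^{\mu\alpha}\big(\partial_\mu c_{\alpha\beta}-\tfrac12\partial_\beta c_{\mu\alpha}\big)\Big].
\end{equation}
Our main result is that nothing else occurs.

\begin{theorem}\label{main}
Let $n\ge4$. The operator $E$ is conserved if and only if, near each point of $\mathcal O$,
\begin{equation}\label{answer}
E^{\mu\nu}=\sum_{1\le m<n/2}a_mL_m^{\mu\nu}+\lambda(x)\,g^{\mu\nu}+\Theta^{\mu\nu}_{c(x)},
\end{equation}
where the $a_m$ are constants and
\begin{equation}\label{star}
\partial_\beta\lambda+c_{\alpha\beta}H^\alpha(x,g)+g^{\mu\alpha}\big(\partial_\mu c_{\alpha\beta}-\tfrac12\partial_\beta c_{\mu\alpha}\big)=0
\end{equation}
identically in $(x,g)$. The coefficients are unique. If $H=0$ and $\mathcal O$ is connected, then \eqref{answer} holds on all of $\mathcal O$ with constant $a_m$, $\lambda$ and $c$.
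\end{theorem}

Sufficiency follows from \eqref{divTheta}. The next three sections prove the rest.

\section{Polynomial Structure of the Field Equations}

\subsection{Independent variables}

Let $P_j$ be the space of symmetric tensor fields whose components are homogeneous polynomials of degree $j$. Let $W_j\subset P_j$ consist of those with zero ordinary divergence. For a vector $v$ and a covector $k$, put
\begin{equation}
\omega_j(v,k)=v\otimes v\,\frac{(k\cdot x)^j}{j!},\qquad \partial_\mu\omega_j=k_\mu\,\omega_{j-1}.
\end{equation}
A linear form on $P_j$ is a polynomial of bidegree $(2,j)$ in $(v,k)$, and the transpose of the divergence is multiplication by $k\cdot v$. This multiplication is injective, so the divergence is surjective. Its image consists of the polynomials that vanish on the irreducible quadric $k\cdot v=0$. Hence \emph{the $\omega_j(v,k)$ with $k\cdot v=0$ span $W_j$}.

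From now on all pairs $(v,k)$ lie on this quadric. The identities that involve them are polynomial and extend to complex values. Products of irreducible varieties are irreducible, so finitely many nonempty Zariski-open conditions can always be met simultaneously. This is the meaning of the word ``generic'' below.

Choose a complement of $W_j$ in $P_j$. The $W_j$-components of the first three Taylor coefficients of $u$ are free variables
\[
p\in W_1,\qquad q\in W_2,\qquad r\in W_3,
\]
to which we assign the \emph{weights} $1,2,3$. Condition \eqref{gauge} expresses the complementary component of the $j$th coefficient as a polynomial of weight at most $j-1$, with coefficients smooth in $(x,u)$. Write $p_\mu,q_\mu,r_\mu$ for the derivatives of the polynomials $p,q,r$. Up to terms of lower weight, we then have $D_\mu u=p_\mu$, $D_\mu p=q_\mu$ and $D_\mu q=r_\mu$. Equation \eqref{cons} therefore reads
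\begin{align}
&\D E+\D'E=0,\label{split}\\
&(\D E)^\nu=\partial_uE^{\mu\nu}[p_\mu]+\partial_pE^{\mu\nu}[q_\mu]+\partial_qE^{\mu\nu}[r_\mu]
+\Gamma^\mu_{\mu\rho}E^{\rho\nu}+\Gamma^\nu_{\mu\rho}E^{\mu\rho},\nonumber
\end{align}
where the Christoffel symbols are evaluated at $H=0$. The operator $\D$ raises the weight by one. It is the covariant divergence in harmonic coordinates for operators that do not depend on $x$. The remainder $\D'$ is a first-order operator, polynomial in $p,q$ and free of $r$. It raises neither the weight nor the degree in $q$.

We work on a product neighborhood $X\times N\times B_1\times B_2$ in the variables $(x,u,p,q)$, with convex factors.

\subsection{Dependence on the derivatives}

\begin{lemma}\label{poly}
A conserved operator is polynomial in $(p,q)$, with coefficients smooth in $(x,u)$. Its degree in $q$ is at most $n-1$.
\end{lemma}

\begin{proof}
The terms of \eqref{split} that contain $r=\omega_3(v,k)$ give
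\begin{equation}\label{kernel}
k_\mu\,\partial_qE^{\mu\nu}[\omega_2(v,k)]=0 .
\end{equation}
Differentiating, we see that $\partial_q^nE[\omega_2(v_1,k_1),\dots,\omega_2(v_n,k_n)]$ has every $k_i$ in its kernel. It vanishes generically, and hence always. Thus $E=\sum_{d<n}E_d$, with $E_d$ homogeneous of degree $d$ in $q$.

We prove by descending induction on $d$ that $E_d$ is polynomial in $p$. The terms of \eqref{split} that are free of $r$ and of degree $d+1$ in $q$ express $\partial_pE_d^{\mu\nu}[q_\mu]$ through $E_{d+1}$ and $E_{d+2}$. By induction this expression is polynomial in $p$. For $s$ large enough, every $p$-derivative $F$ of $E_d$ of order $s-1$ therefore satisfies $\partial_pF^{\mu\nu}[q_\mu]=0$. Polarizing in $q$, we obtain
\begin{equation}
\sum_{j=0}^dk_{j\mu}\,\partial_pF^{\mu\nu}\big[\omega_1(v_j,k_j);\ \omega_2(v_i,k_i),\ i\ne j\big]=0 .
\end{equation}
Contract this with $k_{0\nu}$. The terms with $j\ne0$ vanish by \eqref{kernel}, since they contain $\omega_2(v_0,k_0)$. The remaining term says that the quadratic form $\partial_pF[\omega_1(v_0,k_0);\cdots]$ vanishes at $k_0$.

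Since derivatives commute, the quadratic form
\[
\partial_p^sE_d\big[\omega_1(v'_1,k'_1),\dots,\omega_1(v'_s,k'_s);\cdots\big]
\]
vanishes at each of $k'_1,\dots,k'_s$. For $s\ge n(n+1)/2$ and generic arguments, it must be zero. Hence $\partial_p^sE_d=0$.
\end{proof}

The operator $E$ and the identity \eqref{split} now extend to all $p$ and $q$. At each fixed $x$, the part of $E$ of highest weight is annihilated by $\D$. We therefore study first the \emph{homogeneous solutions}. These are the operators $E(u,p,q)$, defined for $u\in N$, that are polynomials of a single weight $w$ and satisfy $\D E=0$.

\section{The Weak-Field Regime}\label{weak}

Let $E$ be a homogeneous solution, and let $\eta$ be \emph{any} constant metric in $N$. In this section indices are moved with $\eta$. Put $\bar h=h-\frac12\eta\tr h$, and call $h$ a \emph{harmonic field} if $\partial_\mu\bar h^{\mu\nu}=0$. For such a field,
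\begin{equation}\label{family}
u_\epsilon^{\mu\nu}=\sqrt{|\eta|}\,(\eta^{\mu\nu}-\epsilon\bar h^{\mu\nu})
\end{equation}
defines an exactly harmonic metric $g_\epsilon=\eta+\epsilon h+O(\epsilon^2)$. Consider the Taylor expansion
\[
\sqrt{|g_\epsilon|/|\eta|}\;E[g_\epsilon]\sim\sum_j\epsilon^jS_j(h).
\]
If it is not identically zero, its first nonzero term $S=S_m$ is the \emph{leading term} of $E$ at $\eta$. It is a polynomial of degree $m$ in $h,\partial h,\partial^2h$. We assume $m\ge1$, and use the same letter for its polarization.

\subsection{Plane waves}

A \emph{wave} is a field $h\,e^{k\cdot x}$, with complex $k$ and with $h$ in
\[
\mathcal P(k)=\{h:\ \bar h^{\mu\nu}k_\nu=0\}.
\]
The values of $S$ on waves at $x=0$ determine $S$. It is enough to take $\bar h=v\otimes v$. Write $k\odot\zeta=k\otimes\zeta+\zeta\otimes k$. For $h=k\odot\zeta$ we have $\bar h^{\mu\nu}k_\nu=k^2\zeta^\mu$. When $k^2=0$, this polarization therefore defines a wave, which we call a \emph{gauge wave}. We need three elementary facts.

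\medskip\noindent
\textbf{(F1)} \emph{If $k^2\ne0$, every symmetric tensor is the sum of an element of $\mathcal P(k)$ and some $k\odot\zeta$. Consequently, a symmetric tensor that annihilates $k$ and is orthogonal to $\mathcal P(k)$ is zero.}

This follows from the formula just given.

\medskip\noindent
\textbf{(F2)} \emph{A linear function of the $2$-jet of a harmonic field that vanishes on all gauge waves depends only on the linearized Riemann tensor.}

Indeed, a polynomial harmonic field with zero linearized curvature has the form $\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu$, with $\zeta$ polynomial and $\Box\zeta=0$. The homogeneous polynomial solutions of $\Box\varphi=0$ are spanned by powers of $k\cdot x$ with $k$ complex and null. Note also that every algebraic curvature tensor comes from a harmonic field, because $\Box$ is surjective on polynomials.

\medskip\noindent
\textbf{(F3)} \emph{Suppose a multilinear expression with constant coefficients integrates to zero on all compactly supported harmonic fields. Then it vanishes on waves whose momenta are nonzero and add up to zero.}

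To see this, insert $\bar h^{\mu\nu}=A^{\mu\alpha}A^{\nu\beta}\partial_\alpha\partial_\beta\varphi$, with $A$ constant and antisymmetric and $\varphi$ a test function, and take Fourier transforms. The resulting polarizations are $v\otimes v$ with $v=Ak$, and they span $\{\bar h:h\in\mathcal P(k)\}$. The same proof applies to fields invariant under a constant vector $\xi$, with momenta that annihilate $\xi$.

\subsection{Consequences of conservation}

At orders $\epsilon^m$ and $\epsilon^{m+1}$, conservation gives
\begin{equation}\label{orders}
\partial_\mu S^{\mu\nu}=0,\qquad
\partial_\mu S_{m+1}^{\mu\nu}+\big(\partial_\mu h^\nu{}_\rho-\tfrac12\partial^\nu h_{\mu\rho}\big)S^{\mu\rho}=0 .
\end{equation}
The first equation says that $S$, evaluated on waves, is \emph{transverse}: it annihilates their total momentum. Contracting the second with a Killing vector $\xi$ of $\eta$, we obtain
\begin{equation}\label{killing}
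S^{\mu\nu}\pounds_\xi h_{\mu\nu}=2\,\partial_\mu\big(\xi_\nu S_{m+1}^{\mu\nu}+\xi^\nu h_{\nu\rho}S^{\mu\rho}\big).
\end{equation}
Take $m+1$ waves $(h_i,k_i)$, $0\le i\le m$, with $\sum k_i=0$. Let $V_i$ be the contraction of $h_i$ with the value of $S$ on the other $m$ waves. For translations $\xi$, the polarization of \eqref{killing} is
\begin{equation}\label{sumrule}
\sum_{i=0}^mV_i\,k_i=0 .
\end{equation}

\begin{lemma}\label{gaugeinv}
If $m\ge2$, then $S$ is a polynomial in the linearized Riemann tensor alone. In particular, $w=2m$ and $m\le n-1$.
\end{lemma}

\begin{proof}
Insert into $S$ as many gauge waves as possible without making it vanish identically. Let $l$ be the number of arguments that remain. One more gauge wave gives zero. By (F2), the result depends only on the curvatures of the $l$ remaining arguments, and so only on their second derivatives. Lemma \ref{poly} gives $l\le n-1$. We must show that $l=m$.

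Suppose that $l<m$. Let the waves $1,\dots,l$ be ordinary, let the waves $l+1,\dots,m$ be gauge waves, and put $k_0=-\sum_{i\ge1}k_i$. Each of the following conditions holds generically:
\begin{enumerate}
\item $S$ is nonzero on these $m$ waves, by the definition of $l$.
\item $k_0,k_1,\dots,k_l$ are linearly independent, because $l+1\le n$ and there is at least one gauge wave.
\item $k_0^2\ne0$, because $m\ge2$.
\end{enumerate}
Choose the waves so that all three hold, and take any $h_0\in\mathcal P(k_0)$. Transversality gives $V_i=0$ for $i>l$. Equation \eqref{sumrule} and condition 2 then give $V_0=0$. Thus $S$ annihilates $k_0$ and is orthogonal to $\mathcal P(k_0)$. By (F1) it vanishes, contrary to condition 1.
\end{proof}

\begin{lemma}\label{lorentz}
For every $m\ge1$, we have $V_0=V_1=\dots=V_m$ whenever all the momenta are nonzero. Moreover, $S$ is equivariant under the identity component of the Lorentz group of $\eta$.
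\end{lemma}

\begin{proof}
Equation \eqref{sumrule} reads $\sum_{i\ge1}(V_i-V_0)k_i=0$. Since $m\le n-1$, the covectors $k_1,\dots,k_m$ are generically independent. The first assertion follows by continuity, because the spaces $\mathcal P(k)$ form a vector bundle over $k\ne0$.

By Fourier transformation, the form
\[
\mathcal A(h_0,\dots,h_m)=\int S^{\mu\nu}(h_1,\dots,h_m)\,h_{0\,\mu\nu}\,d^nx
\]
is therefore totally symmetric on compactly supported harmonic fields. Integrating and polarizing \eqref{killing}, now for an arbitrary Killing vector, gives
\[
\sum_i\mathcal A(h_0,\dots,\pounds_\xi h_i,\dots,h_m)=0 .
\]
Hence $\mathcal A$ is invariant under the connected Lorentz group. By (F3), the difference between $S$ and any of its Lorentz transforms is orthogonal to $\mathcal P(k_0)$. This difference is also transverse. It vanishes for $k_0^2\ne0$ by (F1), and so it vanishes identically.
\end{proof}

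Since $S$ is polynomial, the equivariance extends to $SO(n,\mathbb C)$.

\subsection{The leading term}

\begin{proposition}\label{leading}
If $m\ge2$, then $w=2m<n$ and $S$ is a multiple of the leading term of $L_m$. If $m=1$, then either $w=0$ and $S$ is a multiple of $\bar h$, or $w=2$ and
\begin{equation}\label{linear}
S^{\mu\nu}=-\frac\alpha2\,\Box\bar h^{\mu\nu}+\frac\beta2\,(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)\tr h
\end{equation}
for some numbers $\alpha,\beta$.
\end{proposition}

\begin{proof}
Let $m\ge2$. By Lemma \ref{gaugeinv}, we can evaluate $S$ on the curvatures of the fields $e_i\otimes e_i\,e^{k_i\cdot x}$, whether or not these are harmonic. These curvatures are proportional to $(k_i\wedge e_i)\otimes(k_i\wedge e_i)$, and they span all algebraic curvature tensors. Define
\[
\Pi(y,k_1,e_1,\dots,k_m,e_m)=S^{\mu\nu}y_\mu y_\nu .
\]
This polynomial is quadratic in each of its $2m+1$ arguments and symmetric under $k_i\leftrightarrow e_i$.

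For $k_i^2\ne0$, (F1) replaces each field by a harmonic wave with the same curvature. Hence $S$ annihilates $\sum k_i$. Rescaling the $k_i$ separately shows that it annihilates each $k_i$, and by symmetry each $e_i$. Thus $(z\cdot\partial_y)\Pi=0$ for every argument $z$ other than $y$.

The operators $z\cdot\partial_y$ and $y\cdot\partial_z$ generate a copy of $\mathfrak{sl}_2$. For this algebra $\Pi$ is a highest-weight vector of weight zero in a finite-dimensional representation, so $(y\cdot\partial_z)\Pi=0$ too. Together these operators generate $\mathfrak{sl}_{2m+1}$. It follows that $\Pi$ is multiplied by $(\det M)^2$ when its arguments are recombined by a matrix $M$. In particular, $\Pi=0$ if $2m+1>n$.

Otherwise, the quotient of $\Pi$ by the Gram determinant of its arguments depends only on the subspace they span. The group $SO(n,\mathbb C)$ is transitive on nondegenerate subspaces of a given dimension, so this quotient is constant. For $L_m$, the generalized delta gives directly
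\begin{equation}\label{gram}
\Pi=C_m\,{\rm Gram}(y,k_1,e_1,\dots,k_m,e_m),\qquad C_m\ne0 .
\end{equation}
This proves the first assertion. Formula \eqref{gram} also holds for $L_1$.

Now let $m=1$, so that $w\le2$. For $k^2\ne0$, the map $\bar h\mapsto S$ is an endomorphism of the symmetric tensors transverse to $k$, and it commutes with $SO(n-1,\mathbb C)$. As $n-1\ge3$, the trace and trace-free parts are inequivalent irreducible representations. Schur's lemma gives
\[
S=\phi_1(k)\,\bar h+\phi_2(k)\Big(\eta-\frac{k\otimes k}{k^2}\Big)\tr h .
\]
The functions $\phi_i$ are invariant under $SO(n,\mathbb C)$ and homogeneous of degree $w$. Since $k$ and $-k$ lie on the same orbit, they vanish for $w=1$. For $w=2$ they are multiples of $k^2$, which gives \eqref{linear}. For $w=0$ they are constants. In that case $S$ cannot vary with $k$ at fixed $\bar h=v\otimes v$, and taking $v^2\neq0$ gives $\phi_2=0$.
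\end{proof}

\section{The General Field Equations}

\subsection{From weak to strong fields}

\begin{proposition}\label{homog}
The homogeneous solutions of weight $0$ are $\lambda g^{\mu\nu}+\Theta_c^{\mu\nu}$, with constant $\lambda$ and $c$. Those of weight $2m$, with $1\le m<n/2$, are the constant multiples of $L_m$. There are no others.
\end{proposition}

We first prove this for $w\ne2$. Let $\mathcal Z_w$ be the space of solutions listed in the statement. We claim that at each $\eta\in N$ there is $Z_\eta\in\mathcal Z_w$ with the same Taylor series as $E$.

For $w=1$, Proposition \ref{leading} allows no leading term, so $Z_\eta=0$ works. For $w\ge3$, a leading term has degree $m\ge2$. It can occur only if $w=2m<n$, and it is then removed by subtracting a multiple of $L_m$. The difference has no possible leading term.

For $w=0$, the value $E(\eta)$ is matched by $\Theta_c(\eta)=\bar c$ for a suitable $c$. After this subtraction, the linear term is a multiple of $\bar h$. It is matched in turn by a multiple of
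\begin{equation}
\Theta_\eta^{\mu\nu}+\Big(\frac n2-1\Big)g^{\mu\nu}=-\epsilon\,\bar h^{\mu\nu}+O(\epsilon^2).
\end{equation}
No leading term of degree $m\ge2$ has weight zero, so the claim follows.

The space $\mathcal Z_w$ is finite dimensional, and its elements have coefficients analytic in $u$. Near any point of $N$, they are therefore distinguished by their $u$-derivatives up to some finite order $j$. This shows that $Z_\eta$ depends smoothly on $\eta$. Differentiate with respect to $\eta$ the equality of the $j$-jets of $E$ and $Z_\eta$ at $\eta$. Their $(j+1)$-jets also agree, so $dZ_\eta=0$. Hence $Z_\eta$ is independent of $\eta$, and $E\in\mathcal Z_w$.

\subsection{Terms with two derivatives}

The weight $w=2$ needs a separate argument, because of the second term in \eqref{linear}. Put $\sigma=\ln\sqrt{|g|}$, and treat it as a scalar function in the given coordinates. Its differential with respect to the metric is $d\sigma(h)=\frac12\tr h$. Applying \eqref{linear} at every $\eta$, we find
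\begin{equation}
E^{\mu\nu}=\alpha(g)\,G^{\mu\nu}+\beta(g)\,(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Box_g)\sigma+Q^{\mu\nu},
\end{equation}
where $\alpha,\beta$ are smooth and $Q$ is quadratic in $p$. Conservation becomes
\begin{equation}\label{w2}
G^{\mu\nu}\partial_\mu\alpha+\beta R^{\mu\nu}\partial_\mu\sigma
+\partial_\mu\beta\,(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Box_g)\sigma+\nabla_\mu Q^{\mu\nu}=0 .
\end{equation}

Consider the terms of \eqref{w2} that are bilinear in $q$ and $p$. Take $q$ from a wave $(h_1,k_1)$ and $p$ from a wave $(h_2,k_2)$, and contract with $k_{2\nu}$. Writing $Q_{12}=Q_{21}$ for the second $p$-derivative of $Q$ on the two waves, we obtain
\begin{align}
Q_{12}(k_1,k_2)={}&\tfrac12k_1^2\big[\bar h_1(k_2,k_2)\,d\alpha(h_2)+\beta\,h_1(k_2,k_2)\,d\sigma(h_2)\big]\nonumber\\
&-\big[(k_1\cdot k_2)^2-k_1^2k_2^2\big]\,d\sigma(h_1)\,d\beta(h_2).\label{Q12}
\end{align}
The left-hand side is symmetric under $1\leftrightarrow2$. Choose null covectors $k_2$ and $e$ with $e\cdot k_2=1$, a non-null $k_1$ orthogonal to both, and $h_1=e\otimes e$. The right-hand side then equals $\frac12k_1^2(d\alpha+\beta\,d\sigma)(h_2)$, while it vanishes after the exchange $1\leftrightarrow2$. The tensors $h_2=k_2\odot\zeta$ with $k_2$ null span all symmetric tensors. Therefore $d\alpha=-\beta\,d\sigma$, and locally $\alpha=f(\sigma)$ and $\beta=-f'(\sigma)$.

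We can now write $E=E_f+\widetilde Q$, where $\widetilde Q$ is quadratic in $p$ and
\begin{equation}
E_f^{\mu\nu}=fG^{\mu\nu}+(g^{\mu\nu}\Box_g-\nabla^\mu\nabla^\nu)f
-\tfrac12f'\big(\nabla^\mu\sigma\nabla^\nu\sigma-\tfrac12g^{\mu\nu}(\nabla\sigma)^2\big).
\end{equation}
The first two terms have divergence $-\frac12R\,\nabla^\nu f$. In harmonic coordinates $g^{\mu\nu}\Gamma^\alpha_{\mu\nu}=0$, and differentiating this relation gives
\begin{equation}
R=-\Box_g\sigma+\kappa,\qquad \kappa=g^{\mu\nu}\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}.
\end{equation}
Consequently,
\begin{equation}\label{cubic}
\nabla_\mu\widetilde Q^{\mu\nu}=-\nabla_\mu E_f^{\mu\nu}=\tfrac12\big(f'\kappa+\tfrac12f''(\nabla\sigma)^2\big)\nabla^\nu\sigma .
\end{equation}

The right-hand side does not contain $q$. Hence $\widetilde Q_{12}$ annihilates $k_1$, and by symmetry $k_2$. Put $\bar h_i=v_i\otimes v_i$, and fix $v_1$ and the second wave. On the hyperplane $v_1^\perp$, the trilinear form
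\[
(k_1,y,y')\longmapsto\widetilde Q_{12}(y,y')
\]
is antisymmetric in its first two arguments and symmetric in its last two. Such a form is zero. The quadratic form $\widetilde Q_{12}$ thus vanishes on $v_1^\perp$, and likewise on $v_2^\perp$. For independent $v_1,v_2$ it is a multiple of $v_1\odot v_2$. Generically $k_1\cdot v_2\ne0$, and then this multiple annihilates $k_1$ only if it is zero. We conclude that $\widetilde Q=0$.

Equation \eqref{cubic} is now a polynomial identity in $p$, and it yields $f'\kappa+\frac12f''(\nabla\sigma)^2=0$. Take $p$ from a transverse trace-free wave. Then $\nabla\sigma=0$ and $\kappa=-\frac14k^2h_{\mu\nu}h^{\mu\nu}$, which can be chosen nonzero. Therefore $f'=0$, and $E$ is a constant multiple of $G$. This completes the proof of Proposition \ref{homog}.

\begin{remark}
Equation \eqref{cubic} shows that every $E_f$ is conserved through second order in the field. A consistency calculation that stopped at that order could not exclude it. The extra linear term is the harmonic-gauge form of $(\eta^{\mu\nu}\Box-\partial^\mu\partial^\nu)\Box^{-1}R$, which is familiar from nonlocal gravity \cite{DW}.
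\end{remark}

\subsection{Dependence on the coordinates}

We return to an arbitrary gauge source $H$ and an arbitrary conserved $E$. Suppose that its highest weight is positive. By Proposition \ref{homog}, that weight is $2m<n$, and
\[
E=a(x)L_m+E',
\]
where $a$ is smooth and $E'$ has weight at most $2m-1$. Fix $x$, put $b=da(x)$, and let $B$ be the part of $E'$ of weight $2m-1$ at this point. Since $L_m$ is exactly divergence-free, the terms of weight $2m$ in \eqref{split} give
\begin{equation}\label{Beq}
\nabla_\mu B^{\mu\nu}=-b_\mu L_m^{\mu\nu}.
\end{equation}
Here $b$ is constant, $B$ is independent of $x$, and the identity holds for every harmonic metric with values in $N$. We show that $b=0$.

Suppose not. Fix $\eta\in N$, and choose a constant non-null vector $\xi$ with $b\cdot\xi\ne0$. Take linear coordinates with $\xi=\partial_1$. Consider the metrics \eqref{family} for which $h$ is independent of $x^1$ and compactly supported in the other variables, and define
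\[
I[g]=\int\sqrt{|g|}\,\mathcal L_m\,dx^2\cdots dx^n .
\]
The vector $\xi$ is Killing, and $B$ vanishes wherever the metric is constant. Thus \eqref{Beq} gives
\begin{equation}\label{zero}
\int\sqrt{|g|}\,L_m^{\mu\nu}b_\mu\xi_\nu\,dx^2\cdots dx^n=0 .
\end{equation}

Now pull $g$ back by the linear map $x\mapsto x+s\,(b\cdot x)\,\xi$. This multiplies $I$ by $1+s\,b\cdot\xi$, and its variation at $s=0$ is $\delta g_{\mu\nu}=b_\mu\xi_\nu+b_\nu\xi_\mu$. Outside the support of $h$ we have $\nabla\delta g=0$, so \eqref{variation} produces no boundary term. The integral in \eqref{zero} therefore equals $(b\cdot\xi)\,I[g]$. Hence $I[g_\epsilon]=0$ for all small $\epsilon$.

Differentiate in $\epsilon$ and use \eqref{variation} again. At order $\epsilon^m$ we find
\[
\int S^{\mu\nu}(h)\,h_{\mu\nu}\,dx^2\cdots dx^n=0,
\]
where $S$ is the leading term of $L_m$. By (F3) and Lemma \ref{lorentz}, the corresponding $V_0$ vanishes on all waves with nonzero momenta that annihilate $\xi$.

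Since $2m+1\le n$, we can choose complex orthonormal covectors $e_0,k_1,e_1,\dots,k_m,e_m$ with $k_i\cdot\xi=0$. Then $k_0=-\sum k_i$ has $k_0^2=m\ne0$. By (F1), each $e_i\otimes e_i$ can be replaced by an element of $\mathcal P(k_i)$ without changing $V_0$. Equation \eqref{gram} gives $V_0=C_m\ne0$, a contradiction.

Thus $a$ is constant, and $E'$ is conserved and of lower weight. After finitely many such subtractions only weight zero remains. By Proposition \ref{homog}, the remainder is $\lambda(x)g^{\mu\nu}+\Theta^{\mu\nu}_{c(x)}$, and \eqref{divTheta} gives \eqref{star}.

The coefficients are unique. Indeed, $L_m$ has degree exactly $m$ in $q$, while $g^{\mu\nu}$ and $\Theta_c$ have degrees one and two in $g^{-1}$, and $\Theta_c$ determines $c$. Finally, for $H=0$, Eq.~\eqref{star} is affine in $g^{-1}$ and splits into
\[
\partial_\beta\lambda=0,\qquad \partial_\mu c_{\alpha\beta}+\partial_\alpha c_{\mu\beta}-\partial_\beta c_{\mu\alpha}=0 .
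\]
Symmetrizing the second equation in $\alpha,\beta$ gives $\partial_\mu c_{\alpha\beta}=0$. All the coefficients are then locally constant, hence constant on a connected $\mathcal O$. This proves Theorem \ref{main}. \hfill$\square$

\section{Galilean Free Fall}

Let $n=4$ and $H=0$, and let $\mathcal O$ be connected. Reversing the trace in \eqref{answer}, with $a=-2a_1$, we obtain the general form of the field equations.

\begin{corollary}\label{four}
The conserved second-order field equations in harmonic coordinates are exactly
\begin{equation}\label{4d}
aR_{\mu\nu}-\lambda g_{\mu\nu}+c_{\mu\nu}=T_{\mu\nu}-\tfrac12g_{\mu\nu}T,
\end{equation}
with constant $a$, $\lambda$ and $c_{\mu\nu}=c_{\nu\mu}$.
\end{corollary}

In particular, consider the completion proposed in \cite{Haro1},
\[
g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}+U_{\mu\nu}=-16\pi G_{\rm N}\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\big),
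\]
and let $U(x,g,\partial g)$ be an arbitrary smooth symmetric function. In harmonic coordinates $R_{\mu\nu}=-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}+\bar R_{\mu\nu}$, with $\bar R$ quadratic in $\partial g$. Conservation holds if and only if, on harmonic jets,
\begin{equation}
U_{\mu\nu}=-2\bar R_{\mu\nu}+16\pi G_{\rm N}(\lambda g_{\mu\nu}-c_{\mu\nu}).
\end{equation}
Dropping covariance therefore adds exactly ten constants to the usual cosmological freedom.

These constants are fixed by the invariant that \cite{Haro1} derives from Galilean free fall with acceleration $\gamma$,
\begin{equation}\label{uniform}
ds^2=(1+2\gamma z)\,dt^2-(1+2\gamma z)^{-1}d{\bf r}\cdot d{\bf r}.
\end{equation}
This metric is exactly harmonic, since $u^{ij}=-\delta^{ij}$, $u^{0i}=0$ and $u^{00}$ is independent of $t$.

\begin{corollary}\label{galileo}
Let $E$ be conserved, and suppose that $\mathcal O$ contains the jet of the Minkowski metric at some point. If $E=o(\gamma)$ on the metric \eqref{uniform} near that point, then $E^{\mu\nu}=aG^{\mu\nu}$ throughout $\mathcal O$.
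\end{corollary}

\begin{proof}
At $\gamma=0$, Eq.~\eqref{4d} with $T_{\mu\nu}=0$ gives $c=\lambda\eta$. At first order in $\gamma$ it gives $-\frac a2\Box h-\lambda h=0$, where $h=2\gamma z\,(dt^2+d{\bf r}\cdot d{\bf r})$. Since $\Box h=0$ and $h\not\equiv0$, we get $\lambda=0$ and $c=0$.
\end{proof}

For a weak static potential, $R_{00}=\Delta\Phi$, so Poisson's equation fixes $a=1/(8\pi G_{\rm N})$. We have thus arrived at Einstein's equations. The propagation speed of the field, its response to moving matter and the gravitational effect of pressure all follow from them, and none of these was assumed.

\begin{remark}
Suppose that $a=1/(8\pi G_{\rm N})$ and that only Minkowski spacetime is required to be a vacuum solution. Then \eqref{4d} becomes
\[
R_{\mu\nu}-\frac{M^2}{2}(g_{\mu\nu}-\eta_{\mu\nu})=8\pi G_{\rm N}\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\big),\qquad M^2=\frac{2\lambda}{a}.
\]
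These are the equations of \cite{FMS,Logunov}. Corollary \ref{four} shows that they are the only alternative to Einstein's equations in this class, with $M^2$ of either sign.
\end{remark}

\begin{remark}
Because $\mathcal O$ can be any open set, Theorem \ref{main} does not require conservation for unphysical sources. One may keep only weak fields, or only jets at which $E^{\mu\nu}$ lies in the interior of the cone defined by the dominant energy condition.
\end{remark}

\begin{remark}
Equation \eqref{star} can also be solved in other gauges. Take the wave-map gauge $H^\alpha=-g^{\mu\nu}\hat\Gamma^\alpha_{\mu\nu}(x)$ of a torsion-free background connection $\hat\nabla$. The calculation made above for $H=0$ shows that $\lambda$ is constant and $\hat\nabla c=0$. If instead no nontrivial linear combination of the functions $H^\alpha(x,\cdot)$ is affine in $g^{-1}$, then \eqref{star} forces $c=0$ and constant $\lambda$. In such a gauge only Lovelock's equations remain.
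\end{remark}

\section{Conclusions}

The dynamical approach to gravitation asks how much of General Relativity follows from the motion and conservation of matter. For second-order equations in harmonic coordinates we have answered this exactly. Conservation forces every term that contains derivatives of the metric to be a Lovelock tensor. The only way in which the equations can refer to the preferred coordinates is through the term $\Theta_c$, which contains no derivatives. In four dimensions, the uniform field of Galilean free fall removes this term together with the cosmological one. The covariance assumed in \cite{Haro1} and the ansatz adopted in \cite{Haro2} are therefore both unnecessary.

Three hypotheses delimit the result. The equations are of second order, they are solved for a symmetric source, and conservation holds on an open set of jets. We make no claim about equations of higher order, or about equations that are consistent only for one particular kind of matter.

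\section*{Appendix: Relation to Previous Works}

\subsection*{A.1 Uniqueness theorems}

The formulation of the problem and the invariant \eqref{uniform} are taken from \cite{Haro1}. The closest earlier result is \cite{Haro2}, whose quadratic ansatz is a finite-dimensional subfamily of the operators considered here. Lovelock's theorem \cite{Lovelock,NN1} and its third-order extension \cite{NN2} assume naturality. The extension allows one more derivative than we do, so neither it nor Theorem \ref{main} contains the other. The operators in \eqref{answer} were all known as examples. What is new is that the list is complete when conservation is required only in a fixed gauge and no symmetry is assumed.

\subsection*{A.2 Methods}

The bound on the degree in $q$ in Lemma \ref{poly} adapts Lemma 9 of Anderson and Pohjanpelto \cite{AP2} to the gauge constraint. The second contraction in that proof has a counterpart for natural tensors in Lemma 4.2 of \cite{NN2}. The Gram determinant argument in Proposition \ref{leading} is a version of Proposition 2.3 of the same paper.

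Deducing variational symmetry from conservation laws, as in Lemma \ref{lorentz}, goes back to Takens \cite{Takens}. For polynomial equations of low degree it was developed in \cite{AP1}. Testing a nonlinear completion against the Killing vectors of the background is standard in the spin-two literature \cite{Wald,BDGH}. The steps particular to the present problem are the recovery of gauge invariance in Lemma \ref{gaugeinv}, the cubic obstruction \eqref{cubic}, and the elimination of position-dependent couplings.

\end{document}
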